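\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{Abrupt relaxation of a qudit colliding at random with a finite environment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many collisions are needed to equilibrate a system qudit and $N$ environment qudits which interact through randomly ordered partial swaps of angle $\eta$. For local dimension $d\le N/2$ we prove that the worst-case distance from equilibrium falls from nearly one to nearly zero within $O(N)$ collisions around the time $N\ln(Nm)/(2\sin^2\eta)$. Here $m=d$ for classical initial configurations, while $m=\min\{d^2,N+1\}$ if the initial state may be entangled with an external reference. For qubits the two times agree up to $O(N)$, whereas for large $d$ entanglement delays equilibration by a factor of up to $4/3$. We also obtain the exact asymptotic decay rate and the law by which the time-averaged state approaches equilibrium.
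\end{abstract}

\maketitle

\section{Introduction}

Collision models make it possible to follow, one interaction at a time, how a quantum system loses the memory of its initial state. A qubit which meets a stream of fresh, identically prepared qubits through partial swaps is driven to their state \cite{Scarani,Ziman}. With a finite environment the same partners are met again, and the information they have received can return. Benenti and Palma \cite{BP} studied an environment of two qubits. They found numerically that a random order of collisions brings the time-averaged states of the three qubits to a common value, with deviations of order $t^{-1/2}$, and they remarked that equilibration extends to any finite environment. The asymptotic states of random unitary dynamics have since been characterized in general \cite{NAJ}, and for partial-swap networks in particular \cite{Kysela}.

Less is known about the time needed to reach these states. For incoherent mixtures of swaps, convergence was proved in \cite{MST} and its asymptotic rate was studied in \cite{Jafarizadeh}. Rates for networks of controlled-NOT gates were estimated in \cite{Novotny}. Bardet {\it et al.} \cite{Bardet} bounded the decoherence time of random swaps by transferring estimates for the classical walk on the permutation group. Their bounds do not depend on $d$, and they do not cover partial swaps, which are not permutations. He {\it et al.} \cite{He} added a coherent term to such a walk, in the case where it commutes with the dissipative one. Classical shuffles, on the other hand, are known to equilibrate abruptly, a phenomenon called cutoff. This holds for random transpositions \cite{DS} and for transpositions with one fixed position \cite{FOW,Diaconis}. For random transpositions of $n$ cards divided equally among $d$ types the cutoff is at $\frac14 n\ln(nd)$ \cite{Scarabotti}, and its shape is known \cite{Shen}. Examples of cutoff in quantum Markov chains were given in \cite{KRW}.

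In this paper we ask when the full state of system and environment reaches equilibrium in the model of Ref.~\cite{BP}, with $N$ environment qudits. We will prove that there is a cutoff and locate it, with matching upper and lower bounds. To our knowledge neither its existence nor its position was known, even for qubits. Two difficulties have no counterpart in card shuffling. The coherent and the dissipative parts of a collision step do not commute, and the initial state may be entangled. We deal with the first by studying the numerical range of the dynamics in place of its spectrum. For the second we prove that, in a suitable average sense, $k$ qudits distinguish a state from its symmetrization by a factor of at most $d^{2k}$, against $d^k$ for a classical configuration. This difference is visible in the equilibration time.

\section{The model}

Consider $n=N+1$ qudits of dimension $d\ge2$. The label $0$ denotes the system and $j=1,\dots,N$ the environment. A collision with qudit $j$ is the unitary
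\begin{equation}
U_j=c\openone+isS_j,\qquad c=\cos\eta,\quad s=\sin\eta,
\end{equation}
where $S_j$ swaps qudits $0$ and $j$. The partners are drawn independently and uniformly. Averaged over the sequence of partners, the state after $t$ collisions is $\Phi^t\varrho$, and we compare it with $\Pi\varrho$, where
\begin{equation}
\Phi X=\frac1N\sum_{j=1}^NU_jXU_j^\dagger,\qquad
\Pi X=\frac1{n!}\sum_\pi \pi X\pi^\dagger .
\end{equation}
The last sum runs over all permutations of the qudits. Since $U_j$ is a linear combination of permutations, $\Pi\varrho$ is stationary and is conserved by every collision. In $\Pi\varrho$ each qudit has the same reduced state, the mean of the initial ones. For three qubits this is the equilibrium found in \cite{BP}.

We will use two distances from equilibrium,
\begin{align}
\Delta_{\rm cl}(t)&=\tfrac12\max_x\big\|(\Phi^t-\Pi)|x\rangle\langle x|\big\|_1,\\
\Delta_\diamond(t)&=\tfrac12\max_\psi\big\|(\Phi^t-\Pi)|\psi\rangle\langle\psi|\big\|_1 .
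\end{align}
Here $|x\rangle$ runs over the computational basis, and $|\psi\rangle$ over the pure states of the qudits together with a reference system on which the maps do not act. Thus $2\Delta_\diamond$ is the diamond norm of $\Phi^t-\Pi$ \cite{Watrous}. The worst-case trace distance over all states of the qudits alone lies between $\Delta_{\rm cl}$ and $\Delta_\diamond$.

Let us recall some standard facts \cite{FH,OV}. The irreducible representations $[\nu]$ of the permutations of $n$ objects are labelled by Young diagrams $\nu$ with $n$ boxes. We write $\nu_1$ and $\nu_1'$ for the lengths of the first row and column, and $f_\nu$ for the dimension of $[\nu]$, which is the number of standard tableaux. Multiplication by the sign transposes the diagram. Only diagrams with at most $d$ rows occur in the Hilbert space of $n$ qudits. Under the permutations which fix $0$, the space $[\nu]$ splits into one copy of each $[\beta]$ with $\beta$ obtained from $\nu$ by removing a box. On this copy the sum of the transpositions $(0\,j)$ acts as the content of the removed box, i.e. its column index minus its row index.

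We also need Berger's power inequality \cite{Pearcy}. If a linear map $A$ on a complex Hilbert space satisfies $|\langle X,AX\rangle|\le a$ for all unit vectors $X$, then for all such vectors
\begin{equation}
|\langle X,A^tX\rangle|\le a^t,\qquad \|A^t\|\le2a^t .
\label{berger}
\end{equation}
Inner products and unlabelled norms of operators on the qudits will always be Hilbert--Schmidt.

\section{Finite environment}

The two distances can be treated together. Let $\Delta$ stand for either of them, with $q=d$ for $\Delta_{\rm cl}$ and $q=d^2$ for $\Delta_\diamond$, and define
\begin{gather}
m=\min\{q,n\},\qquad w=\Big(1-s^2\,\frac{2N-1}{N^2}\Big)^{1/2},\nonumber\\
L(t)=\sqrt{nm}\;w^t,\qquad \zeta=\frac{\ln N}{\sqrt N}.
\end{gather}
Our main result is the following. {\it For each $0<\eta<\pi/2$ there are constants $C$ and $N_0$, depending only on $\eta$, such that for all $N\ge N_0$, $2\le d\le N/2$ and $t\ge0$}
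\begin{equation}
1-\frac{C}{L(t)}-C\zeta\;\le\;\Delta(t)\;\le\;C\,L(t).
\label{main}
\end{equation}
To see what this means, put $\tau=-1/\ln w=N/s^2+O(1)$. Then $L(t)=e^{(t_*-t)/\tau}$ with
\begin{equation}
t_*=\frac\tau2\ln(nm)=\frac{N\ln(Nm)}{2\sin^2\eta}+O(\ln N).
\label{tstar}
\end{equation}
The distance is therefore close to one until $O(N)$ collisions before $t_*$, and decays exponentially afterwards.

The rate in Eq.~(\ref{main}) is exact. The upper bound implies that no eigenvalue of $\Phi-\Pi$ exceeds $w$ in modulus. Conversely, let $|1_j\rangle$ be the state with qudit $j$ in $|1\rangle$ and the others in $|0\rangle$. The operator $(|1_1\rangle-|1_2\rangle)\langle0\cdots0|$ is an eigenvector of $\Phi$ with eigenvalue $e^{-i\eta}[c+is(1-1/N)]$, whose modulus is $w$. Some restriction on $d$ is necessary. For $d\ge n$ a coherence between a totally symmetric and a totally antisymmetric state is only multiplied by $e^{2i\eta}$ at each collision, and never decays.

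In the proof $N$ is taken large enough for the given $\eta$. The constants $C$, and those implied by $O(\cdot)$, depend only on $\eta$ and may change from line to line.

\subsection{Decay rates}

Let $P_j^\pm=(\openone\pm S_j)/2$ and $Q_j^\pm X=P_j^\pm XP_j^\mp$. For each $j$ the maps $Q_j^\pm$ are mutually orthogonal projections. From $U_j=e^{i\eta}P_j^++e^{-i\eta}P_j^-$ we obtain
\begin{equation}
\Phi=1-s^2D+icsK,
\label{split}
\end{equation}
where the self-adjoint maps $D$ and $K$ are
\begin{align*}
DX&=\frac2N\sum_j(Q_j^++Q_j^-)X=X-\frac1N\sum_jS_jXS_j,\\
KX&=\frac2N\sum_j(Q_j^+-Q_j^-)X=\frac1N\sum_j[S_j,X].
\end{align*}
We have $0\le D\le2$ and, by the Cauchy--Schwarz inequality,
\begin{equation}
|\langle X,KX'\rangle|^2\le\langle X,DX\rangle\langle X',DX'\rangle .
\label{KD}
\end{equation}
For $\|X\|=1$ set $a_\pm=N^{-1}\sum_j\|Q_j^\pm X\|^2$ and $\delta=\langle X,DX\rangle=2(a_++a_-)$. Since $\langle X,KX\rangle=2(a_+-a_-)$, Eq.~(\ref{split}) gives the identity
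\begin{equation}
|\langle X,\Phi X\rangle|^2=c^2+s^2(1-\delta)^2-16c^2s^2a_+a_- .
\label{range}
\end{equation}

The assumption on $d$ is used only in the next step. A box in a diagram with at most $d$ rows has content at least $1-d$. Hence $N^{-1}\sum_jP_j^-\le(N+d-1)/(2N)\le3/4$. As $\|Q_j^+X\|\le\|XP_j^-\|$ and $\|Q_j^-X\|\le\|P_j^-X\|$, it follows that $a_\pm\le3/4$. If $\delta\ge7/4$ both $a_+$ and $a_-$ are then at least $1/8$, while for $1/2\le\delta\le7/4$ we have $(1-\delta)^2\le9/16$. In both cases Eq.~(\ref{range}) yields
\begin{equation}
|\langle X,\Phi X\rangle|\le\gamma\equiv\sqrt{1-c^2s^2/4}\qquad(\delta\ge1/2).
\label{gamma}
\end{equation}

The maps $\Phi$, $D$ and $K$ commute with conjugation by permutations of the environment. They therefore preserve the isotypic components $V_\beta$ of this action, labelled by diagrams $\beta$ with $N$ boxes. Now $N(1-D)$ is the sum of the transpositions $(0\,j)$, acting by conjugation. Its eigenvalues on $V_\beta$ are contents of boxes that can be added to $\beta$, and so lie between $-\beta_1'$ and $\beta_1$. With $k=N-\max\{\beta_1,\beta_1'\}$ we have $|1-\delta|\le1-k/N$ on $V_\beta$. By Eqs.~(\ref{berger}) and (\ref{range}), unit vectors $X\in V_\beta$ satisfy
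\begin{gather}
|\langle X,\Phi^tX\rangle|\le w_k^t,\qquad\|\Phi^tX\|\le2w_k^t,\label{wk}\\
w_k^2=c^2+s^2(1-k/N)^2 .\nonumber
\end{gather}
Note that $w_1=w$. For $1\le k\le N$ we have $1-w_k^2=\theta_k(1-w^2)$, with
\begin{equation}
\theta_k=k-\frac{k(k-1)}{2N-1}\ge\max\Big\{1,\frac k2\Big\},
\label{theta}
\end{equation}
so that $w_k\le w^{\theta_k}$ by Bernoulli's inequality.

The sectors with $k\le\sqrt N$ require a finer analysis. If $\beta_1'=N-k$, then $\beta_1\le k+1$, hence $D\ge1/2$ and $\|\Phi^tX\|\le2\gamma^t\|X\|$ on $V_\beta$. Let $\cV_k$ denote the sum of the $V_\beta$ with $\beta_1=N-k$. It splits into a {\it slow} subspace, where the box is added to the first row and $D=k/N$, and a {\it fast} subspace, where the content is at most $k-1$ and $D\ge1/2$. The slow subspace of $\cV_0$ is the range of $\Pi$.

The coherent term $K$ couples the two subspaces, but only weakly. Let $\Lambda$ be the projection of $\cV_k$ on its slow subspace, and put $G=(1-\Lambda)\Phi(1-\Lambda)$ and $B=\Lambda\Phi(1-\Lambda)=ics\Lambda K(1-\Lambda)$. Equations (\ref{berger}) and (\ref{gamma}) give $\|G^l\|\le2\gamma^l$, and Eq.~(\ref{KD}) gives $\|B\|\le\sqrt{k/N}$. For a fast vector $v$,
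\[
\Phi^tv=G^tv+\sum_{l=0}^{t-1}\Phi^{t-1-l}BG^lv .
\]
Since $w_k-\gamma$ is bounded below by a positive constant for $k\le\sqrt N$, summing the geometric series we find
\begin{equation}
\|\Phi^tv\|\le C\Big(\gamma^t+\sqrt{k/N}\,w_k^t\Big)\|v\| .
\label{leak}
\end{equation}

\subsection{Approach to equilibrium}

We now prove the upper bound in Eq.~(\ref{main}). Let $\varrho$ be $|x\rangle\langle x|$ or $|\psi\rangle\langle\psi|$, as appropriate, and let $\sigma=\Pi\varrho$. Following the quantum $\chi^2$ method of \cite{Temme} we introduce
\[
Y=\sigma^{-1/4}\varrho\,\sigma^{-1/4}\ge0,
\]
the inverse being taken on the support of $\sigma$, which contains that of $\varrho$. As $\sigma$ commutes with all permutations, $\Pi Y=\sigma^{1/2}$ and $\Phi^t\varrho-\sigma=\sigma^{1/4}[\Phi^t(Y-\Pi Y)]\sigma^{1/4}$. H\"older's inequality then gives
\begin{equation}
\|\Phi^t\varrho-\sigma\|_1\le\|\Phi^t(Y-\Pi Y)\| .
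\label{holder}
\end{equation}
It remains to estimate the weight of $Y$ in each sector.

For a set $A$ of sites, let $E_A$ be the average of the conjugations by the permutations which fix every site of $A$. It is an orthogonal projection, and $E_\emptyset=\Pi$. The central estimate is
\begin{equation}
\sum_{|A|=k}\|E_AY\|^2\le b_k\equiv\binom nk m^k .
\label{key}
\end{equation}
In other words, the mean of $\|E_AY\|^2$ over $A$ is at most $n^k$ and at most $q^k$.

To obtain the first of these bounds, suppose $A\subset A'$, and let $I$ be the index of the subgroup fixing $A'$ in the one fixing $A$. Splitting the average into cosets shows that $E_{A'}Y\le I\,E_AY$ as positive operators. Multiplying by $E_{A'}Y$ and taking the trace,
\begin{equation}
\|E_{A'}Y\|^2\le I\,\|E_AY\|^2 .
\label{index}
\end{equation}
Applied to $\emptyset\subset A$, with $\|\Pi Y\|=1$, this gives $\|E_AY\|^2\le n^k$.

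Next take $\varrho=|x\rangle\langle x|$. If the string $x$ has $\Omega$ distinct rearrangements, then $Y=\sqrt\Omega\,|x\rangle\langle x|$ and $\|E_AY\|^2=1/p(x_A)$. Here $p(x_A)$ is the fraction of rearrangements which agree with $x$ on $A$. If $A$ is a uniformly random ordered $k$-tuple of distinct sites, the word $x_A$ has precisely the distribution $p$. The mean of $1/p(x_A)$ is thus the number of possible words, which is at most $d^k$.

Finally take $\varrho=|\psi\rangle\langle\psi|$. The space of qudits and reference is a direct sum of terms $[\lambda]\otimes{\cal M}_\lambda$, where $\lambda$ has at most $d$ rows and permutations act on the first factor. Let $\psi_\lambda$ be the components of $\psi$, and $\omega_\lambda$ their reduced operators on $[\lambda]$, so that $\sum_\lambda\tr\omega_\lambda=1$. Then
\[
\sigma=\bigoplus_\lambda\frac{\openone}{f_\lambda}\otimes\tr_{[\lambda]}|\psi_\lambda\rangle\langle\psi_\lambda| ,
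\]
and $Y=|\phi\rangle\langle\phi|$ with $\phi=\sigma^{-1/4}\psi$. By the Schmidt decomposition, the reduced operator of $\phi_\lambda$ on $[\lambda]$ is $(f_\lambda\omega_\lambda)^{1/2}$.

Under the permutations fixing $A$, the space $[\lambda]$ splits into orthogonal subspaces $W_\Gamma[\alpha]$. There is one isometry $W_\Gamma$ for each path $\Gamma:\lambda\to\alpha$ which removes $k$ boxes one at a time. The map $E_A$ erases the coherences between different $\alpha$ and replaces the factor $[\alpha]$ by $\openone/f_\alpha$. The two reduced operators of a bipartite vector have the same norm, and therefore
\[
\|E_AY\|^2=\sum_\alpha\frac1{f_\alpha}\Big\|\sum_{\lambda,\,\Gamma:\lambda\to\alpha}f_\lambda^{1/2}\,W_\Gamma^\dagger\omega_\lambda^{1/2}W_\Gamma\Big\|^2 .
\]
Each box lies in one of $d$ rows, so the inner sum has at most $d^k$ terms. Using the Cauchy--Schwarz inequality and $\|W^\dagger\omega^{1/2}W\|^2\le\tr W^\dagger\omega W$, we get
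\[
\|E_AY\|^2\le d^k\sum_{\lambda,\alpha}\sum_{\Gamma:\lambda\to\alpha}\frac{f_\lambda}{f_\alpha}\tr W_\Gamma^\dagger\omega_\lambda W_\Gamma .
\]
The right-hand side is linear in the $\omega_\lambda$. Moving $A$ by a permutation amounts to conjugating $\omega_\lambda$. By Schur's lemma the mean over $A$ thus replaces $\omega_\lambda$ by $(\tr\omega_\lambda)\openone/f_\lambda$, and each path contributes $\tr\omega_\lambda$. At most $d^k$ paths leave each $\lambda$, so the mean is at most $d^{2k}$. This completes the proof of Eq.~(\ref{key}).

Let us convert this into a bound on the sectors. Consider the conjugation action of all $n!$ permutations. The positive map $\sum_{|A|=k}E_A$ is a scalar on each $[\nu]$. If $\nu_1=n-k$, and $\bar\nu$ is $\nu$ without its first row, then $E_A$ has rank $f_{\bar\nu}$ on $[\nu]$. The scalar is therefore $\binom nkf_{\bar\nu}/f_\nu$. It is at least one, because a standard tableau is determined by its part below the first row. Hence, for any operator $X$, the component $X^{(k)}$ with $\nu_1=n-k$ obeys
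\begin{equation}
\|X^{(k)}\|^2\le\sum_{|A|=k}\|E_AX\|^2 .
\label{level}
\end{equation}
The slow subspace of $\cV_k$ has $\nu_1=n-k$, so the component of $Y$ in it has squared norm at most $b_k$.

The same argument applies to the permutations of the environment alone. For every $k$, the component of $X$ with $\beta_1=N-k$ has squared norm at most
\begin{equation}
\sum_{A\subset\{1,\dots,N\},\ |A|=k}\|E_{A\cup\{0\}}X\|^2 .
\label{levelN}
\end{equation}
For $X=Y$ this is at most $nb_k$, by Eqs.~(\ref{key}) and (\ref{index}). The bound $nb_k$ holds also for the component with $\beta_1'=N-k$. Indeed, it suffices to repeat the argument with each permutation weighted by its sign. This cannot increase $\langle Y,E_{A\cup\{0\}}Y\rangle$, since $\tr(Y\pi Y\pi^\dagger)\ge0$.

We can now add the contributions of the sectors, which are orthogonal and invariant. In $\cV_0$ the operator $Y-\Pi Y$ has only a fast part. In $\cV_k$ with $1\le k\le\sqrt N$ we use Eq.~(\ref{wk}) for the slow part and Eq.~(\ref{leak}) for the fast part. The factor $k/N$ supplied by the latter compensates for the extra $n$ in the weight. The sectors with $\beta_1'\ge N-\sqrt N$ decay as $\gamma^t$. In all the others $k>\sqrt N$, so that $n\le2k^2$ and Eq.~(\ref{wk}) suffices. Using $b_k\le n^{2k}$ in the terms containing $\gamma^t$, we obtain from Eq.~(\ref{holder})
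\begin{equation}
\Delta(t)^2\le C\sum_{k=1}^Nk^2b_kw_k^{2t}+Cn^{2\sqrt N+2}\gamma^{2t}.
\label{sum}
\end{equation}

We may assume $L=L(t)\le1/10$, the upper bound being trivial otherwise. Then $t\ge t_*$, which is of order $N\ln N$. Since $\gamma\le w^2$, the last term of Eq.~(\ref{sum}) is at most $Cn^{2\sqrt N+2}\gamma^tw^{2t}\le CL^2$. For the sum we note that $k-\theta_k\le k^2/(2N)$ and $nm\le n^2$. Moreover $n^{k/N}\le2k$ for $1\le k\le N$, because $(k/N)\ln n-\ln2k$ is convex in $k$ and nonpositive at both ends. With Eq.~(\ref{theta}) and $k!\ge(k/e)^k$ this gives
\[
b_kw_k^{2t}\le\frac{(nm)^{k-\theta_k}}{k!}\,L^{2\theta_k}\le(2e)^kL^{\max\{2,k\}} .
\]
As $2eL<0.6$, the sum is at most $CL^2$, and $\Delta(t)\le CL(t)$ follows.

\subsection{Entanglement and memory of the initial state}

For the lower bound we exhibit a measurement which detects the initial state until shortly before $t_*$. It is a quantum version of the counting of fixed points used for card shuffles \cite{DS}. We may assume that $L=L(t)$ exceeds a large constant, so that $t\le t_*=O(N\ln N)$. In this subsection the inner product is normalized so that the identity has norm one.

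Let $g_0=\openone,g_1,\dots,g_{q-1}$ be an orthonormal Hermitian basis of the diagonal $d\times d$ matrices if $q=d$, and of all matrices if $q=d^2$. Give each qudit $j$ a reference partner $j'$ and define
\[
F_j=\sum_{a=1}^{q-1}g_a^{(j)}\otimes(g_a^T)^{(j')},\qquad
\varrho=\prod_{j=0}^N\frac{\openone+F_j}{d^2}.
\]
The operator $(\openone+F_j)/q$ projects on the span of the states $|yy\rangle$ if $q=d$, and on a maximally entangled state if $q=d^2$. In the first case $\varrho$ describes a uniformly random classical configuration, with a copy kept in the reference. In the second it is a product of maximally entangled pairs. In either case $\frac12\|\Phi^t\varrho-\Pi\varrho\|_1\le\Delta(t)$.

We measure $F=\sum_{j=1}^NF_j$ in the state $\Psi\varrho$, where $\Psi$ is $\Phi^t$ or $\Pi$. Using $F_j^2=(q-2)F_j+q-1$ and the symmetry among the environment qudits, we find
\begin{align}
\langle F\rangle&=N\sum_a\langle g_a^{(1)},\Psi g_a^{(1)}\rangle,\label{F1}\\
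\langle F^2\rangle&=N(q-1)+(q-2)\langle F\rangle\nonumber\\
&\quad+N(N-1)\sum_{a,b}\langle X_{ab},\Psi X_{ab}\rangle,\label{F2}
\end{align}
where $X_{ab}=g_a^{(1)}g_b^{(2)}$ and $1\le a,b\le q-1$. For $\Psi=\Pi$ the inner products in Eq.~(\ref{F1}) equal $1/n$, and those in Eq.~(\ref{F2}) are at most $2/(nN)$. Thus
\begin{equation}
\langle F^2\rangle_\Pi\le Nq+3q^2 .
\label{Feq}
\end{equation}

Now let $\Psi=\Phi^t$ and fix $g=g_a$. We split $g^{(1)}=X_0+X_1$, where $X_0=N^{-1}\sum_{j=1}^Ng^{(j)}\in\cV_0$ has squared norm $1/N$. The remainder $X_1=\sum_{j=1}^N\xi_jg^{(j)}$ lies in $\cV_1$, and its coefficients satisfy $\sum_j\xi_j=0$ and $\sum_j|\xi_j|\le2$. A direct calculation gives $DX_1=X_1/N$ and
\[
Z\equiv KX_1=\frac1N\sum_j\xi_jy_{0j},\qquad y_{0j}=[S_j,g^{(j)}].
\]
Since $\|y_{0j}\|\le2$, we have $\|Z\|\le4/N$.

The slow part of $Z$ is smaller still. Both single-site partial traces of $y_{0j}$ vanish, so that copies of it on different pairs of sites are orthogonal. The operator $N(1-D)y_{0j}$ is a sum of $N$ such copies and has norm at most $2\sqrt N$. Hence $\|N(1-D)Z\|\le4/\sqrt N$. As $N(1-D)=N-1$ on the slow subspace of $\cV_1$, we get $\|\Lambda Z\|\le CN^{-3/2}$. Equations (\ref{wk}) and (\ref{leak}) now give
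\[
\|\Phi^lZ\|\le C\big(N^{-3/2}w^l+N^{-1}\gamma^l\big).
\]
With $r=1-s^2/N$ we have $\Phi X_1=rX_1+icsZ$, and so
\[
\Phi^tX_1=r^tX_1+ics\sum_{l=0}^{t-1}r^{t-1-l}\Phi^lZ .
\]
Here $0\le w-r\le C/N^2$ and $t=O(N\ln N)$. The sum therefore has norm $O(\zeta w^t)$, and $r^t=w^t[1+O(\zeta)]$. The contribution of $X_0$ to $\langle g^{(1)},\Phi^tg^{(1)}\rangle$ is at most $1/N$ in modulus. In terms of $M=M(t)=(q-1)Nw^t$ we conclude that
\begin{equation}
\langle F\rangle=M[1+O(\zeta)]+O(q).
\label{mean}
\end{equation}

The unit vector $X_{ab}$ is invariant under the permutations of sites $3,\dots,N$, and so lies in $\cV_0\oplus\cV_1\oplus\cV_2$. By Eq.~(\ref{levelN}) its squared norms in $\cV_0$ and $\cV_1$ are at most $2/[N(N-1)]$ and $4/(N-1)$. Equation (\ref{wk}) then gives
\[
|\langle X_{ab},\Phi^tX_{ab}\rangle|\le w_2^t+\frac{4w^t}{N-1}+\frac2{N(N-1)} .
\]
Since $w^{-t}\le n$, Eq.~(\ref{theta}) implies $w_2^t\le w^{2t}n^{2/(2N-1)}=w^{2t}[1+O(\zeta)]$. Combining this with Eqs.~(\ref{F2}) and (\ref{mean}),
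\[
\langle F^2\rangle-\langle F\rangle^2\le C\big(\zeta M^2+qM+q^2+Nq\big).
\]
The inequalities $m\le n$ and $m\le q$ give $q/M\le4/L$ and $Nq/M^2\le8/L^2$, respectively. In particular $\langle F\rangle\ge3M/4$. By Chebyshev's inequality and Eq.~(\ref{Feq}),
\begin{align}
{\rm Prob}_{\Phi^t}(F\ge M/2)&\ge1-C(\zeta+1/L),\nonumber\\
{\rm Prob}_{\Pi}(F\ge M/2)&\le C/L^2 .
\label{test}
\end{align}
The difference of these probabilities is a lower bound for the trace distance, and Eq.~(\ref{main}) is proved.

The role of entanglement can be read off from Eq.~(\ref{tstar}). For bounded $d$ the two values of $t_*$ differ by $O(N)$. The ordinary worst-case trace distance then has a cutoff at $N\ln N/(2s^2)$, and classical configurations are already the slowest initial states up to a shift of $O(N)$. For $d=\lfloor\sqrt N\rfloor$, instead, every classical configuration has relaxed shortly after $\frac34N\ln N/s^2$ collisions, whereas the entangled pairs remain distinguishable from equilibrium almost perfectly until about $N\ln N/s^2$.

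\subsection{Time-averaged dynamics}

Let us return to the time averages considered in \cite{BP}. Define $\overline\Delta(T)$ like $\Delta(t)$, with $\Phi^t$ replaced by $T^{-1}\sum_{t=0}^{T-1}\Phi^t$. Under the assumptions of Eq.~(\ref{main}), and uniformly in $T\ge1$,
\begin{equation}
\overline\Delta(T)=\min\Big\{1,\frac{t_*}T\Big\}+O\Big(\frac{\ln\ln N}{\ln N}\Big).
\label{cesaro}
\end{equation}
The upper bound follows from the triangle inequality and $\sum_t\Delta(t)\le t_*+C\tau$, a consequence of Eq.~(\ref{main}). For the lower bound put $t_1=\lfloor t_*-\tau\ln\ln N\rfloor$. Since $M(t)$ is decreasing, Eq.~(\ref{test}) shows that the single event $F\ge M(t_1)/2$ has probability at least $1-C/\ln N$ at all times $t\le t_1$. Its probability at equilibrium is at most $C/\ln^2N$. Averaging over $t$ gives Eq.~(\ref{cesaro}). The time average thus turns the abrupt transition into a $1/T$ decay, which starts at the same time $t_*$.

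One can also dispense with the average over sequences. Let $\varrho_t$ be the state along one random sequence of collisions, and $R_t=\varrho_t-\Pi\varrho_0$. Given the first $t$ collisions, the expectation of $R_{t+l}$ is $(\Phi^l-\Pi)\varrho_t=\Phi^lR_t$. For an observable ${\cal O}$ of operator norm at most one, the fluctuation $o_t=\tr({\cal O}R_t)$ therefore satisfies $|\mathbb E\,o_to_{t+l}|\le4\Delta_\diamond(l)$. Summing over $t$ and $l$, with $t_*$ evaluated at $q=d^2$,
\begin{equation}
\mathbb E\Big(\frac1T\sum_{t=0}^{T-1}o_t\Big)^2\le\frac{8(t_*+C\tau)}{T}.
\end{equation}

A bound of the same form holds for every $N$ and $d$, provided only $s\ne0$. Every diagram with $n$ boxes other than the single row has contents at most $N-1$, so $D\ge1/N$ on the kernel of $\Pi$. By Eq.~(\ref{split}) the inverse of $1-\Phi$ on this kernel has norm at most $N/s^2$. As $\Phi$ is a contraction, all the partial sums of $\sum_l\Phi^l$ have norm at most $2N/s^2$ there. With the unnormalized Hilbert--Schmidt norm we have $\|R_t\|\le1$, and hence
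\begin{align}
\mathbb E\Big\|\frac1T\sum_{t=0}^{T-1}R_t\Big\|^2
&\le\frac2{T^2}\sum_{t=0}^{T-1}\mathbb E\,{\rm Re}\Big\langle R_t,\sum_{l=0}^{T-1-t}\Phi^lR_t\Big\rangle\nonumber\\
&\le\frac{4N}{s^2T}.
\end{align}
Almost sure convergence follows in the usual way, by applying the Borel--Cantelli lemma to the times $T$ which are perfect squares and using $\|R_t\|\le1$ in between. For $N=d=2$ this proves the relaxation observed in \cite{BP}, with root mean square deviations of order at most $T^{-1/2}$.

\section{Conclusions}

We have proved that a qudit and a finite environment, coupled by randomly ordered partial swaps, reach equilibrium abruptly, and we have located the transition to within $O(N)$ collisions. The asymptotic decay rate is exactly $-\ln w$. Although the coherent term does not commute with the dissipative one, the collision angle enters the equilibration time, to leading order, only through the factor $\sin^2\eta$. The local dimension enters through $d$ for classical configurations and through $\min\{d^2,N+1\}$ when an entangled reference is allowed.

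Two questions are left open. When $d$ grows as a power of $N$, the worst-case time for entangled states without a reference is only shown to lie between these two values. Moreover, our constants depend on $\eta$, so that the result does not cover collisions which become weaker as the environment grows.

\end{document}
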